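\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gen}{\mathfrak g}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\Av}{\mathcal A}
\newcommand{\Ga}{\Gamma}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{Card}

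\title{A short proof of the joint effective equidistribution\\
of partial lattices in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ range over the primitive partial lattices of given rank
and covolume over the affine ring of a global function field. Horesh
and Paulin proved that the span of $\Lambda$, its shape and the shape
of its orthogonal lattice jointly equidistribute as the covolume
grows. We give a short proof of their theorem, including the
congruence conditions, the error term and the refinement to correlated
pairs of lattices, and we correct its normalizing constant. No lattice
point counting theorem, mixing theorem or spectral gap is quoted. The
tools are Liouville's inequality, Fourier analysis on a plane of
unipotent matrices and, in dimension $2$, M\"obius inversion.
\end{abstract}

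\section{Introduction}

Let $m,n\geq 1$ be integers, and let $d=m+n$ and $\ell=\lcm(m,n)$.
Besides its covolume, a primitive sublattice of rank $m$ of $\ZZ^d$
has three natural invariants: its linear span, its shape, and the
shape of its orthogonal lattice. Schmidt counted these sublattices
\cite{Sch68} and studied their shapes \cite{Sch98}. The joint
equidistribution of the three invariants was proved by Horesh and
Karasik \cite{HK} on average over the covolume, and by Aka, Musso and
Wieser \cite{AMW} for individual covolumes under congruence
assumptions. Di \cite{Di} recently extended the averaged result to
number fields.

Over global function fields, the corresponding theorem is due to
Horesh and Paulin \cite{HP}, after their work \cite{HP22} on the case
$d=2$. They parametrize the lattices by integral matrices in a
fundamental domain adapted to a refined LU decomposition, prove that
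suitable subsets of this domain are well-rounded, and apply the
counting theorem of Gorodnik and Nevo \cite{GN}, which rests on a
spectral gap. The purpose of this note is to give a direct proof that
needs none of these steps.

\medskip
Let $K$ be a function field of genus $\gen$ with field of constants
$\FF_q$, and let $\nu$ be a place of $K$. We write $K_\nu$ for the
completion, $\OO$ for its valuation ring, $\pi$ for a uniformizer and
$q_\nu=|\pi|^{-1}$ for the order of the residue field. Let $R$ be the
ring of elements of $K$ that are regular away from $\nu$. Ideals of
$R$ are always nonzero, $N(\aaa)=[R:\aaa]$ is their norm, and $\ppp$
denotes a prime ideal. The complete zeta function of $K$ is
$Z_K(s)=(1-q_\nu^{-s})^{-1}\prod_\ppp(1-N(\ppp)^{-s})^{-1}$. Vectors,
linear forms, exterior products and matrices carry the supremum norm.

A {\it $k$-lattice} $\Lambda$ is the $R$-module generated by $k$
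vectors $b_1,\dots,b_k$ that are linearly independent over
$K_\nu$. Its span is denoted by $V_\Lambda$. Its {\it height}
$h(\Lambda)=\|b_1\wedge\dots\wedge b_k\|$ is its covolume in
$V_\Lambda$ divided by that of $R^k$ in $K_\nu^k$. It is {\it
primitive} if it is generated by part of an $R$-basis of $R^d$, and
then $\Lambda^\perp$ is the lattice of linear forms with coefficients
in $R$ that vanish on $\Lambda$. We fix an ideal $I$ of $R$, and
denote by $\PL(I)$ the set of primitive $m$-lattices contained in
$R^m\times I^n$. The choice $I=R$ imposes no condition.

Let $\GL^1_k=\{\alpha\in\GL_k(K_\nu):|\det\alpha|=1\}$ and
$\Sh_k=\GL_k(\OO)\bs\GL_k^1/\GL_k(R)$. If a $k$-lattice $\Lambda$ has
height $q_\nu^{kj}$ with $j\in\ZZ$, then any linear isometry
$V_\Lambda\to K_\nu^k$ maps $\pi^j\Lambda$ to $\alpha R^k$ for some
$\alpha\in\GL_k^1$. The double coset $[\alpha]\in\Sh_k$ is the {\it
shape} $\sh(\Lambda)$. The Haar measure of $\GL_k^1$ for which
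$\GL_k(\OO)$ has mass $1$ induces a measure on $\GL_k^1/\GL_k(R)$,
whose image on the discrete space $\Sh_k$ is denoted by
$\mu_{\Sh_k}$. Throughout,
\[
H=q_\nu^{\,\ell i}\quad(i\in\NN),\qquad \tau=\frac1{2\,d^2mn},
\qquad c'_I=\frac{c_I}{q-1},
\]
where
\[
c_I=q^{(\gen-1)(d^2-1-mn)}\prod_{j=2}^dZ_K(j)\;\cdot\;
N(I)^{mn}\prod_{\ppp\mid I}\prod_{j=1}^m
\frac{1-N(\ppp)^{-n-j}}{1-N(\ppp)^{-j}}\;.
\]

We begin with the statement on buildings,
\cite[Corollary~1.1]{HP}. The set $\GL_k^1/\GL_k(\OO)$ is an orbit of
vertices in the Bruhat--Tits building of $\PGL_k(K_\nu)$, and
inversion identifies $\Sh_k$ with its quotient by $\GL_k(R)$. Let
$\mu_k$ be the measure on this quotient that weights each vertex by
the inverse of the order of its stabilizer. We write $\Delta_x$ for
the Dirac mass at $x$.

\begin{coro}\label{coro:building}
As $i\to+\infty$, we have the weak-star convergence
\[
\frac{c'_I}{H^d}\sum_{\Lambda\in\PL(I)\,:\;h(\Lambda)=H}
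\Delta_{\sh(\Lambda)^{-1}}\otimes\Delta_{\sh(\Lambda^\perp)^{-1}}
\;\longrightarrow\;\mu_m\otimes\mu_n\;.
\]
\end{coro}

Let $\Gr$ be the Grassmannian of $m$-dimensional subspaces of
$K_\nu^d$, and let $\mu_{\Gr}$ be its $\GL_d(\OO)$-invariant
probability measure. The distance between two subspaces with Pl\"ucker
vectors $x,y$ is $\|x\wedge y\|/(\|x\|\,\|y\|)$, the product being
taken in $\bigwedge^2(\bigwedge^mK_\nu^d)$. A function is {\it
$\epsilon$-locally constant} if it is constant on closed balls of
radius $\epsilon$. Here is the main theorem
\cite[Theorem~1.2]{HP}, together with its effective version with
congruences \cite[Corollary~4.8]{HP}.

\begin{theo}\label{theo:main}
Let $\mu=\mu_{\Gr}\otimes\mu_{\Sh_m}\otimes\mu_{\Sh_n}$. As
$i\to+\infty$, we have the weak-star convergence
\[
\frac{c'_I}{H^d}\sum_{\Lambda\in\PL(I)\,:\;h(\Lambda)=H}
\Delta_{V_\Lambda}\otimes\Delta_{\sh(\Lambda)}\otimes
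\Delta_{\sh(\Lambda^\perp)}\;\longrightarrow\;\mu\;.
\]
More precisely, if $0<\epsilon\leq1$ and if
$f:\Gr\times\Sh_m\times\Sh_n\to\RR$ is bounded and $\epsilon$-locally
constant in its first variable, then
\[
\frac{c'_I}{H^d}\sum_{\Lambda\in\PL(I)\,:\;h(\Lambda)=H}
f\big(V_\Lambda,\sh(\Lambda),\sh(\Lambda^\perp)\big)
=\int f\,d\mu+O\Big(H^{-d\tau}\,\frac{\|f\|_\infty}{\epsilon}\Big)\;.
\]
\end{theo}

Here and below, the constants implied by $O$, $\ll$ and $\asymp$
depend only on $K,\nu,d,I$. In \cite{HP}, the test functions have
compact support and the exponent $\tau\leq\frac1{2d^2}$ is not
specified. Our constant $c'_I$ differs from the one printed there,
which has to be corrected (see Appendix~\ref{app}). We will deduce
Theorem~\ref{theo:main} from the more general
Theorem~\ref{theo:general}, which also gives the refinement
\cite[Theorem~4.7]{HP} (see Corollary~\ref{coro:pairs}).

\medskip
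The proof for $d\geq3$ goes as follows. We cut $\Gr$ into balls so
small that, by Liouville's inequality, each of them holds at most one
of the lattices to be counted. Consider the count in one ball as a
function of the ambient lattice. Since it is a sum with at most one
nonzero term, its $L^2$ norm is known exactly. Since the ball is
small, it is invariant under a large compact unipotent group, which
makes it almost orthogonal to any given locally constant function of
mean zero (Lemma~\ref{lem:orth}). Summing over the balls gives
Proposition~\ref{prop:count}, and with it the equidistribution.
Subsection~\ref{subsect:cusp} only serves to make the error term
uniform in $f$. We take as known the Riemann--Roch theorem, the
Iwasawa decomposition, the spectral theorem for abelian groups, and
the classical value of the covolume of $\SL_k(R)$.

Several of the ingredients are well known. Pairing a counting function
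with a bump function is the method of \cite{DRS,EM}. It is applied to
real flag varieties in \cite{MS,DKL,HS} through equidistribution
theorems for horospheres. Our decomposition into balls, a relative of
Margulis's thickening argument, takes the place of these
theorems. Lemma~\ref{lem:orth} is a form of the classical argument for
the decay of matrix coefficients in higher rank, see \cite{Kaz},
\cite[Chap.~V]{HT} and \cite{Oh}; we prove it in full. The sieve used
for $d=2$ is the usual one for coprime pairs. Counting by successive
minima goes back to \cite{Sch68}, and truncation by the last minimum,
with a separate estimate in the cusp, is also used in \cite{Di}.

\section{Background and notation}

\subsection{On the ring $R$}

We refer to \cite{Ros} for the facts in this subsection. We give
measure $1$ to $\OO\subset K_\nu$. We have $R^\times=\FF_q^\times$,
and the product formula shows that
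\begin{equation}\label{eq:liouville}
|a|=N(aR)\geq N(\aaa)\geq1\quad\text{for every nonzero element $a$ of
an ideal $\aaa$.}
\end{equation}
By the Riemann--Roch theorem, $\aaa$ has covolume $q^{\gen-1}N(\aaa)$
in $K_\nu$, and for all $x\in K_\nu$ and $\rho\in q_\nu^{\ZZ}$,
\begin{equation}\label{eq:RR}
\card\{a\in\aaa:|a-x|\leq\rho\}=\frac{\rho}{q^{\gen-1}N(\aaa)}
\quad\text{if }\rho\geq q^{2\gen}N(\aaa)\;.
\end{equation}
In particular,
\begin{equation}\label{eq:rough}
\card\{a\in\aaa:|a|\leq\rho\}\asymp\rho/N(\aaa)
\quad\text{if }\rho\geq N(\aaa)\;.
\end{equation}
There are $O(L)$ ideals of norm at most $L$, so that
$\sum_{N(\aaa)>L}N(\aaa)^{-2}\ll1/L$ for all $L>0$.

\subsection{Matrices and partial lattices}

Let $G=\SL_d(K_\nu)$, whose elements we write in blocks of sizes $m$
and $n$. Let $P$ be the stabilizer of $V_0=K_\nu^m\times\{0\}$. Put
$u^+(X)=\big(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\big)$ and
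$u^-(\beta)=\big(\begin{smallmatrix}1&0\\\beta&1\end{smallmatrix}\big)$.
The matrices $u^+(X)$ form a normal subgroup $U$ of $P$. Let
$M=G\cap(\GL_m^1\times\GL_n^1)$. For a subgroup $S$ of $G$, we write
$S(\OO)=S\cap\SL_d(\OO)$ and $S(R)=S\cap\SL_d(R)$. When $\alpha$ is
invertible, we have
\begin{equation}\label{eq:block}
\begin{pmatrix}\alpha&X\\\beta&\delta\end{pmatrix}
=u^-(\beta\alpha^{-1})\;\diag(\alpha,\,\delta-\beta\alpha^{-1}X)\;
u^+(\alpha^{-1}X)\;.
\end{equation}

For $g\in G$, let $\Lambda_g$ be the $m$-lattice generated by the
first $m$ columns of $g$, and let $\Lambda'_g$ be the $n$-lattice of
linear forms generated by the last $n$ rows of $g^{-1}$. They span
$gV_0$ and its annihilator, and depend only on the coset $gP(R)U$. By
the Iwasawa decomposition, $G(\OO)$ acts transitively on complete
flags, so that we may write $g=\kappa\diag(\alpha,\delta)u$ with
$\kappa\in G(\OO)$ and $u\in U$. Then
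\begin{equation}\label{eq:isom}
\Lambda_g\text{ is isometric to }\alpha R^m\quad\text{and}\quad
\Lambda'_g\text{ is isometric to }{}^t\delta^{-1}R^n\;.
\end{equation}
In particular, $h(\Lambda_g)=|\det\alpha|=h(\Lambda'_g)$.

Let $\Ga_I$ be the group of elements of $G(R)$ whose lower left block
vanishes modulo $I$. The determinant of a basis of $R^d$ can be made
equal to $1$ by multiplying its last vector by a unit. Hence
$\gamma\mapsto\Lambda_\gamma$ induces a bijection from $\Ga_I/P(R)$ to
$\PL(I)$. For $\gamma\in\Ga_I$, we have
$\Lambda_\gamma=\gamma V_0\cap R^d$ and
$\Lambda'_\gamma=\Lambda_\gamma^\perp$.

\subsection{Congruence subgroups}

For $r\geq1$, let $J_r$ be the kernel of the reduction of $G(\OO)$
modulo $\pi^r$. Its index is at most $q_\nu^{r(d^2-1)}$, and
$J_r\cap G(R)=\{1\}$ by \eqref{eq:liouville}. Its elements move the
points of $\Gr$ by at most $q_\nu^{-r}$. We call its orbits in $\Gr$
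the {\it balls of level $r$}. They are permuted transitively by
$G(\OO)$, and \eqref{eq:block} gives
$J_rV_0=\{u^-(\beta)V_0:\|\beta\|\leq q_\nu^{-r}\}$.

Let $A$ be a finite local ring with residue field of order $p$. The
$\SL_d(A)$-orbit of $A^m\times\{0\}$ fibers over the Grassmannian of
the residue field, with fibers of order $(\card A/p)^{mn}$. So this
orbit has $(\card A)^{mn}\prod_{j=1}^m\frac{1-p^{-n-j}}{1-p^{-j}}$
elements. Moreover, $\SL_d(A)$ is generated by elementary matrices,
and these lift to any ring that maps onto $A$. Applied to
$\OO/\pi^r\OO$, this shows that there are $O(q_\nu^{rmn})$ balls of
level $r$. Applied to the local factors of $R/I$, it gives
\begin{equation}\label{eq:index}
[G(R):\Ga_I]=N(I)^{mn}\prod_{\ppp\mid I}\prod_{j=1}^m
\frac{1-N(\ppp)^{-n-j}}{1-N(\ppp)^{-j}}\;.
\end{equation}

\section{Measures on the spaces of partial lattices}

Haar measures give mass $1$ to the subgroups of $\OO$-points, and
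quotients by discrete subgroups carry the induced measures. The
classical volume formula, which expresses that $\SL_k$ has Tamagawa
number $1$ (see \cite[Theorem~3.3.1]{Wei} and \cite{HN}), is
\[
\vol\big(\SL_k(K_\nu)/\SL_k(R)\big)=
q^{(\gen-1)(k^2-1)}\prod_{j=2}^kZ_K(j)\;.
\]
It implies that $\mu_{\Sh_k}$ is finite and, by \eqref{eq:index}, that
$\vol(G/\Ga_I)=q^{(\gen-1)mn}\,c_I$.

The group $\GL_m^1\times\GL_n^1$ is the semidirect product of
$\OO^\times$, placed in the first diagonal entry, and of $M$. Its Haar
measure is the product of theirs, and $M(R)$ has index $q-1$ in
$\GL_m(R)\times\GL_n(R)$. Also, $\delta\mapsto{}^t\delta^{-1}$
preserves the Haar measure of $\GL_n^1$. Hence, for every bounded
function $\varphi$ on $\Sh_m\times\Sh_n$,
\begin{equation}\label{eq:push}
\int_{M/M(R)}\varphi\big([\alpha],[{}^t\delta^{-1}]\big)\,
d(\alpha,\delta)=(q-1)\int\varphi\;d\mu_{\Sh_m}\,d\mu_{\Sh_n}\;.
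\end{equation}
In particular, $M/M(R)$ has finite volume.

Let $z=\diag(\pi^{-\ell i/m}1_m,\,\pi^{\ell i/n}1_n)$, which commutes
with $M$. By \eqref{eq:isom}, the set
$G_H=\{g\in G:h(\Lambda_g)=H\}$ is equal to $G(\OO)\,z\,MU$. A {\it
test function of height $H$ and level $r\geq 1$} is a bounded function
$F:G\to\RR$ that vanishes outside $G_H$, is left invariant under $J_r$
and is right invariant under $P(R)U$. For such a function, put
\[
\Sigma(F)=\sum_{\gamma\in\Ga_I/P(R)}F(\gamma)\qquad\text{and}\qquad
\Av(F)=\int_{G(\OO)}\int_{M/M(R)}F(\kappa zy)\,dy\,d\kappa\;.
\]
The sum is finite, since there are finitely many integral Pl\"ucker
vectors of norm $H$.

In the Iwasawa coordinates $\kappa\diag(\alpha,\delta)u$, the Haar
measure of $G$ is the product of the three Haar measures, multiplied
by the modulus $|\det\alpha|^n|\det\delta|^{-m}$ of the conjugation by
$\diag(\alpha,\delta)$ on $U$ (see \cite[\S4.1]{Car}). This modulus
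equals $H^d$ on $G_H$, and $U/U(R)$ has volume $q^{(\gen-1)mn}$. Thus
\begin{equation}\label{eq:iwasawa}
\int_{G/P(R)}F=q^{(\gen-1)mn}\,H^d\,\Av(F)\;.
\end{equation}
Our task is to bound the discrepancy
\begin{equation}\label{eq:disc}
D(F)=\Sigma(F)-\frac{H^d}{c_I}\,\Av(F)
=\Sigma(F)-\frac1{\vol(G/\Ga_I)}\int_{G/P(R)}F\;.
\end{equation}

\section{Joint equidistribution}

\subsection{Vectors fixed by opposite unipotent groups}

For $j\neq k$, let $e_{jk}(t)\in G$ be the elementary matrix with
entry $t$ in position $(j,k)$.

\begin{lemm}\label{lem:orth}
Let $d\geq3$ and $a,b\in\ZZ$. In a continuous unitary representation
of $G$ without nonzero invariant vectors, let $v$ be fixed by
$e_{1d}(t)$ for $|t|\leq q_\nu^{a}$, and let $w$ be fixed by
$e_{d1}(t)$ for $|t|\leq q_\nu^{-b}$. Then
\[
|\langle v,w\rangle|\leq2\,q_\nu^{(b-a)/4}\,\|v\|\,\|w\|\;.
\]
\end{lemm}

\begin{proof}
We may assume that $a>b$ and $\|v\|=\|w\|=1$.

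First, no nonzero vector is fixed by $e_{12}(K_\nu)$. Indeed, suppose
that $v'$ is fixed by $e_{jk}(K_\nu)$, and let $l\neq j,k$. Since
$e_{jl}(x)=[e_{jk}(x/t),e_{kl}(t)]$, we have
$\|e_{jl}(x)v'-v'\|\leq2\,\|e_{kl}(t)v'-v'\|$, which tends to $0$ with
$t$. So $v'$ is fixed by $e_{jl}(K_\nu)$, and likewise by
$e_{lk}(K_\nu)$. Changing one index at a time, we find that $v'$ is
fixed by all elementary matrices, hence by $G$.

The matrices $\omega(x,y)=e_{12}(x)\,e_{d2}(y)$ form a group
isomorphic to $K_\nu^2$. Let $\psi$ be a nontrivial character of
$K_\nu$. By the spectral theorem \cite[Chap.~4]{Fol}, there is a
unique projection-valued measure $E$ on $K_\nu^2$ such that
$\omega(x,y)$ acts by $\int\psi(x\xi+y\eta)\,dE(\xi,\eta)$. We have
just seen that $E(\{0\})=0$. Conjugation by $e_{1d}(t)$ sends
$\omega(x,y)$ to $\omega(x+ty,y)$, and conjugation by $e_{d1}(t)$
sends it to $\omega(x,y+tx)$. Therefore
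\begin{align*}
&\text{the measure }\|E(\cdot)v\|^2\text{ is invariant under }
(\xi,\eta)\mapsto(\xi,\eta+t\xi)\text{ for }|t|\leq q_\nu^a,\\
&\text{the measure }\|E(\cdot)w\|^2\text{ is invariant under }
(\xi,\eta)\mapsto(\xi+t\eta,\eta)\text{ for }|t|\leq q_\nu^{-b}.
\end{align*}
Let $c=\lfloor\frac{a+b}2\rfloor$, and split $K_\nu^2\smallsetminus\{0\}$
into the two cones $C=\{|\eta/\xi|\leq q_\nu^c\}$ and
$C'=\{|\xi/\eta|\leq q_\nu^{-c-1}\}$. The maps of the first family
translate $\eta/\xi$ by $t$, so they produce $q_\nu^{a-c}$ disjoint
images of $C$. Those of the second family produce $q_\nu^{c+1-b}$
disjoint images of $C'$. Both numbers are at least $q_\nu^{(a-b)/2}$,
so that
$|\langle v,w\rangle|\leq\|E(C)v\|+\|E(C')w\|\leq2\,q_\nu^{(b-a)/4}$.
\end{proof}

\subsection{Counting balanced lattices}

For $T>0$, we say that a $k$-lattice $\Lambda$ is {\it $T$-balanced}
if its vectors of norm at most $T\,h(\Lambda)^{1/k}$ span
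$V_\Lambda$. This property is invariant under isometries and
homotheties, and every lattice has it for $T$ large enough. No lattice
has it for $T<1$, because independent vectors
$x_1,\dots,x_k\in\Lambda$ satisfy, by \eqref{eq:liouville},
\begin{equation}\label{eq:hadamard}
\|x_1\|\cdots\|x_k\|\geq\|x_1\wedge\dots\wedge x_k\|\geq h(\Lambda)\;.
\end{equation}
Let $G_{H,T}$ be the set of $g\in G_H$ such that $\Lambda_g$ and
$\Lambda'_g$ are both $T$-balanced.

\begin{prop}\label{prop:count}
Let $T\geq1$, and let $F$ be a test function of height $H$ and level
$r$ that vanishes outside $G_{H,T}$. Then
\[
|D(F)|\ll q_\nu^{rd^2/2}\;T^{mn}\;H^{d-\frac d{4mn}}\;\|F\|_\infty\;.
\]
\end{prop}

\begin{proof}[Proof when $d\geq3$]
Let $s\geq1$ be the least integer with $q_\nu^s>T^2H^{d/(mn)}$. For
each ball $B$ of level $s$, let $F_B(g)=F(g)\,\mathbf 1_B(gV_0)$, and
define a function on $G/\Ga_I$ by
\[
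\Theta_B(g\Ga_I)=\sum_{\gamma\in\Ga_I/P(R)}F_B(g\gamma)\;.
\]

\noindent{\bf Step 1. This sum has at most one nonzero term.}
Suppose that $\gamma$ and $\gamma'$ both contribute, so that
$g\gamma'V_0=j\,g\gamma V_0$ for some $j\in J_s$. Let
$x\in\Lambda_{g\gamma}$ and $y\in\Lambda'_{g\gamma'}$ satisfy
$\|x\|\leq TH^{1/m}$ and $\|y\|\leq TH^{1/n}$. Since $y(jx)=0$, we
have
\[
|y(x)|=|y(x-jx)|\leq q_\nu^{-s}\,T^2H^{\frac1m+\frac1n}<1\;.
\]
But $x$ lies in $gR^d$, on which $y$ takes values in $R$. So $y(x)=0$
by \eqref{eq:liouville}. These vectors $x$ span $g\gamma V_0$, and
these forms $y$ span the annihilator of $g\gamma'V_0$. Hence
$\gamma V_0=\gamma'V_0$, that is, $\gamma P(R)=\gamma'P(R)$.
Unfolding the sum now gives
\begin{equation}\label{eq:unfold}
\int_{G/\Ga_I}\Theta_B=\int_{G/P(R)}F_B\qquad\text{and}\qquad
\|\Theta_B\|_2^2=\int_{G/P(R)}F_B^2\;.
\end{equation}

\noindent{\bf Step 2. Invariance.}
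Write $B=\kappa J_sV_0$ with $\kappa\in G(\OO)$, and suppose that
$s\geq r$. We claim that $F_B$, hence $\Theta_B$, is left invariant
under the group of matrices $\kappa u^+(X)\kappa^{-1}$ with
$\|X\|\leq q_\nu^{s-r}$. Since $J_r$ is normal in $G(\OO)$, we may
replace $F$ by $F(\kappa\,\cdot)$ and assume that $\kappa=1$. If
$gV_0\in B$, then $g=u^-(\beta)p$ with $\|\beta\|\leq q_\nu^{-s}$ and
$p\in P$. The matrix $\alpha=1+X\beta$ is congruent to $1$ modulo
$\pi^r$, and \eqref{eq:block} gives
\[
u^+(X)\,g\in u^-(\beta\alpha^{-1})\,
\diag(\alpha,\,1-\beta\alpha^{-1}X)\;Up\;\subset\;J_r\,p\,U=J_r\,g\,U\;.
\]
Thus $u^+(X)gV_0=u^-(\beta\alpha^{-1})V_0\in B$ and
$F(u^+(X)g)=F(g)$. So our group preserves the set $\{g:gV_0\in B\}$
and the values of $F$ on it, as claimed.

\medskip\noindent{\bf Step 3. Summing over the balls.}
Let $w$ be the characteristic function of $J_r\Ga_I\subset G/\Ga_I$,
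divided by $\vol(J_r)$. As $J_r$ injects into $G/\Ga_I$, we have
$\int w=1$ and $\|w\|_2^2\leq q_\nu^{r(d^2-1)}$. The function
$\sum_B\Theta_B$ is $J_r$-invariant and takes the value $\Sigma(F)$ at
$\Ga_I$, so that $\Sigma(F)=\sum_B\langle\Theta_B,w\rangle$. Let a
superscript $0$ denote the orthogonal projection onto the functions of
mean zero in $L^2(G/\Ga_I)$, a space with no nonzero $G$-invariant
vector. By \eqref{eq:disc} and \eqref{eq:unfold},
\[
D(F)=\sum_B\langle\Theta_B^0,w^0\rangle\;.
\]
With $\kappa$ as in Step 2, the vector $\kappa^{-1}w^0$ is fixed by
$J_r$. Lemma~\ref{lem:orth}, applied to $\kappa^{-1}\Theta_B^0$ and
$\kappa^{-1}w^0$ with $a=s-r$ and $b=r$, gives
\[
|\langle\Theta_B^0,w^0\rangle|\leq
2\,q_\nu^{(2r-s)/4}\,\|\Theta_B\|_2\,\|w\|_2
\leq2\,q_\nu^{rd^2/2}\,H^{-\frac d{4mn}}\,\|\Theta_B\|_2\;.
\]
If $s<r$, this holds as well, by the Cauchy--Schwarz inequality. There
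are $O(q_\nu^{smn})=O(T^{2mn}H^d)$ balls, and
$\sum_B\|\Theta_B\|_2^2=\int_{G/P(R)}F^2\ll H^d\|F\|_\infty^2$ by
\eqref{eq:unfold} and \eqref{eq:iwasawa}. Hence
$\sum_B\|\Theta_B\|_2\ll T^{mn}H^d\|F\|_\infty$, and the result
follows.
\end{proof}

\begin{proof}[Proof when $d=2$]
Here $F(g)$ depends only on the first column of $g$. We view $F$ as a
function on $K_\nu^2$. It is supported on the sphere $\|x\|=H$, and it
is constant on the $J_r$-orbits in this sphere, which are the balls of
radius $q_\nu^{-r}H$. Since $M\simeq\OO^\times$ and
$M(R)\simeq\FF_q^\times$, the mean of $F$ on the sphere is
$(q-1)\Av(F)$, so that
\[
\int_{K_\nu^2}F=(q-1)(1-q_\nu^{-2})\,H^2\Av(F)\;.
\]
The cosets in $\Ga_I/P(R)$ correspond to the pairs in $R\times I$ that
generate the unit ideal, taken modulo $\FF_q^\times$. With $\mu_R$ the
M\"obius function on ideals, we thus have
\[
(q-1)\,\Sigma(F)=\sum_\aaa\mu_R(\aaa)
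\sum_{x\in\aaa\times(\aaa\cap I)}F(x)\;.
\]
Let $L=q_\nu^{-r}H/(q^{2\gen}N(I))$ and
$v_\aaa=q^{2(\gen-1)}N(\aaa)N(\aaa\cap I)$. If $N(\aaa)\leq L$, the
inner sum is equal to $v_\aaa^{-1}\int F$ by \eqref{eq:RR}. For every
$\aaa$, both of these quantities are $O(H^2N(\aaa)^{-2}\|F\|_\infty)$:
for the sum, use \eqref{eq:rough} if $N(\aaa)\leq H$, and note that it
vanishes otherwise by \eqref{eq:liouville}. Replacing every inner sum
by $v_\aaa^{-1}\int F$ therefore costs $O(H^2L^{-1}\|F\|_\infty)$.
Finally,
\[
\sum_\aaa\frac{\mu_R(\aaa)}{v_\aaa}=
\frac{\prod_{\ppp\nmid I}(1-N(\ppp)^{-2})
\prod_{\ppp\mid I}(1-N(\ppp)^{-1})}{q^{2(\gen-1)}N(I)}
=\frac1{(1-q_\nu^{-2})\,c_I}\;.
\]
Hence $|D(F)|\ll q_\nu^rH\|F\|_\infty$, which is stronger than
required.
\end{proof}

\subsection{Unbalanced lattices are rare}\label{subsect:cusp}

Let $\chi_{H,T}$ be the characteristic function of
$G_H\smallsetminus G_{H,T}$. It is a test function of every level.

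\begin{lemm}\label{lem:cusp}
For every $T>0$, we have $\Sigma(\chi_{H,T})\ll H^d/T$ and
$\Av(\chi_{H,T})\ll1/T$.
\end{lemm}

\begin{proof}
The map $\Lambda\mapsto\Lambda^\perp$ is injective, and preserves
heights and primitivity. For the first bound, it thus suffices to show
that, for $1\leq k<d$, at most $O(H^d/T)$ primitive $k$-lattices
$\Lambda$ of height $H$ fail to be $T$-balanced.

Given such a $\Lambda$, choose successively $x_j\in\Lambda$ of least
norm $\lambda_j\geq 1$ outside the span of $x_1,\dots,x_{j-1}$.
Identify $V_\Lambda$ isometrically with $K_\nu^k$ so that
$x_1,\dots,x_j$ span $K_\nu^j\times\{0\}$ for every $j$. The subgroup
$\{c\in K_\nu^k:|c_j|<\lambda_j\text{ for all }j\}$ contains no
nonzero point of $\Lambda$: if $c_j$ were its last nonzero coordinate,
such a point would contradict the choice of $x_j$. So the measure of
this subgroup is at most the covolume of $\Lambda$. With
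\eqref{eq:hadamard}, this gives Minkowski's estimate
$\lambda_1\cdots\lambda_k\asymp H$.

Put $t_j=\lambda_k/\lambda_j\in q_\nu^{\NN}$ and
$t=t_1\cdots t_{k-1}$. Then $\lambda_k^k\asymp tH$. Hence the $t_j$
determine the $\lambda_j$ up to $O(1)$ choices, and $t\gg T^k$ since
$\lambda_k>TH^{1/k}$. Fix the $\lambda_j$. By \eqref{eq:rough}, there
are $O(H^d)$ tuples $(y_1,\dots,y_k)$ of vectors of $R^d$ with
$\|y_j\|\leq\lambda_j$. Each $\Lambda$ accounts for $\gg t$ of them,
namely
\[
\Big(x_1,\dots,x_{k-1},\;x_k+\sum_{j<k}a_jx_j\Big)
\quad\text{with }a_j\in R,\ |a_j|\leq t_j\;,
\]
and each of these tuples determines $V_\Lambda$, hence $\Lambda$. The
number of lattices is therefore
\[
\ll\sum_{t_1,\dots,t_{k-1}\,:\;t\gg T^k}\frac{H^d}{t}\;\ll\;
\frac{H^d}T\sum_{t_1,\dots,t_{k-1}}t^{\frac1k-1}\;\ll\;\frac{H^d}T\;,
\]
the last sum being a product of $k-1$ convergent geometric series.

For $T'\geq\max\{T,1\}$, let $F=\chi_{H,T}-\chi_{H,T'}$. By
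\eqref{eq:isom}, $\Av(F)$ does not depend on $H$, so
Proposition~\ref{prop:count} gives
$\Av(F)=\lim_{H\to\infty}c_IH^{-d}\,\Sigma(F)\ll1/T$. The second bound
follows by monotone convergence as $T'\to+\infty$.
\end{proof}

\subsection{The general statement and its consequences}

\begin{theo}\label{theo:general}
For every test function $F$ of height $H$ and level $r$, we have
\[
\frac{c_I}{H^d}\,\Sigma(F)=\Av(F)+
O\big(q_\nu^r\,H^{-d\tau}\,\|F\|_\infty\big)\;.
\]
\end{theo}

\begin{proof}
Let $T=q_\nu^{-r}H^{d\tau}$. We must show that
$|D(F)|\ll H^d\|F\|_\infty/T$. Lemma~\ref{lem:cusp} gives this bound
for $F\chi_{H,T}$. The remainder $F-F\chi_{H,T}$ is zero if $T<1$. If
$T\geq1$, Proposition~\ref{prop:count} gives the same bound for it,
because $mn+1\leq d^2/2$ and so
\[
q_\nu^{rd^2/2}\,T^{mn+1}\leq(q_\nu^rT)^{d^2/2}=H^{\frac d{4mn}}\;.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
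Let $r\geq1$ be the least integer with $q_\nu^{-r}\leq\epsilon$. Set
$F(g)=f(gV_0,\sh(\Lambda_g),\sh(\Lambda'_g))$ on $G_H$, and $F=0$
elsewhere. This is a test function of level $r$, and $\Sigma(F)$ is
the sum in the statement. For $y=\diag(\alpha,\delta)\in M$, we have
$F(\kappa zy)=f(\kappa V_0,[\alpha],[{}^t\delta^{-1}])$ by
\eqref{eq:isom}. Hence $\Av(F)=(q-1)\int f\,d\mu$ by \eqref{eq:push},
and Theorem~\ref{theo:general} gives the estimate. Taking $f=1$ shows
that the total masses are bounded. Every continuous function with
compact support is a uniform limit of functions $f$ as above, and the
weak-star convergence follows.
\end{proof}

\noindent{\bf Remark.} If $f$ has compact support, then only finitely
many shapes occur, and $F$ vanishes outside $G_{H,T}$ for some fixed
$T$. Proposition~\ref{prop:count} alone then gives the error term
$O_f(H^{-d/(4mn)})$. For a fixed such $f$, we may thus replace $\tau$
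by $\frac1{4mn}\geq\frac1{d^2}$.

\medskip
We now recover \cite[Theorem~4.7]{HP}. Let
$\Gr^\flat=\{u^-(\beta)V_0:\|\beta\|\leq1\}$. If $g\in G_H$ and
$gV_0\in\Gr^\flat$, then $g$ can be written uniquely as
$u^-(\beta)\,z\,y\,u$ with $\|\beta\|\leq 1$, $y\in M$ and $u\in U$.
The class $[\![g]\!]=yM(R)$ depends only on $gP(R)U$, and we put
$[\![\Lambda_\gamma]\!]=[\![\gamma]\!]$ for $\gamma\in\Ga_I$. In
\cite{HP}, $M/M(R)$ is called the space of correlated pairs of
lattices. It carries the quotient of the distance
$\log_{q_\nu}(1+\max\{\|y'y^{-1}-1\|,\|y{y'}^{-1}-1\|\})$ on $M$, so
that $M\cap J_r$ moves its points by at most $2q_\nu^{-r}$.

\begin{coro}\label{coro:pairs}
If $0<\epsilon\leq1$ and if $f:\Gr^\flat\times M/M(R)\to\RR$ is
bounded and $\epsilon$-locally constant in each variable, then
\[
\frac{c_I}{H^d}
\sum_{\substack{\Lambda\in\PL(I)\\ h(\Lambda)=H,\ V_\Lambda\in\Gr^\flat}}
f(V_\Lambda,[\![\Lambda]\!])=
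\int_{\Gr^\flat}\int_{M/M(R)}f\;dy\,d\mu_{\Gr}
+O\Big(H^{-d\tau}\,\frac{\|f\|_\infty}\epsilon\Big)\;.
\]
In particular, the corresponding weak-star convergence holds.
\end{coro}

\begin{proof}
Let $r\geq1$ be the least integer with $2q_\nu^{-r}\leq\epsilon$. Set
$F(g)=f(gV_0,[\![g]\!])$ where this is defined, and $F=0$
elsewhere. If $j\in J_r$ and $\|\beta\|\leq1$, then \eqref{eq:block}
gives $j\,u^-(\beta)\in u^-(\beta')(M\cap J_r)U$ with
$\|\beta'\|\leq1$. So $J_r$ preserves $\Gr^\flat$ and
$[\![jg]\!]\in(M\cap J_r)[\![g]\!]$, which shows that $F$ is a test
function of level $r$. If $\kappa\in G(\OO)$ and
$\kappa V_0\in\Gr^\flat$, then $\kappa\in u^-(\beta)y_0U$ with
$y_0\in M(\OO)$, and $F(\kappa zy)=f(\kappa V_0,y_0y)$. By the
invariance of $dy$, the double integral is $\Av(F)$, and
Theorem~\ref{theo:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:building}]
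The $\mu_{\Sh_k}$-mass of $[\alpha]$ is the inverse of the order of
$\GL_k(R)\cap\alpha^{-1}\GL_k(\OO)\alpha$, which is the stabilizer of
the vertex $\alpha^{-1}\GL_k(\OO)$. So inversion maps $\mu_{\Sh_k}$ to
$\mu_k$. Now apply Theorem~\ref{theo:main} to functions that do not
depend on the first variable.
\end{proof}

\appendix
\section{The normalizing constant}\label{app}

The proof of \cite[Theorem~4.7]{HP} defines $c_I$ as
$q^{-(\gen-1)mn}\vol(G/\Ga_I)$, in agreement with our value. The
constants printed in the statements of \cite{HP} differ from ours for
two reasons. First, the functional equation of $Z_K$ is applied there
to $\zeta(s)=\sum_\aaa N(\aaa)^{-s}$, which lacks the Euler factor at
$\nu$. This produces $\zeta(j)/(q_\nu^{j-1}-1)$ in place of
$Z_K(j)$. Second, the factor $q-1$ of \eqref{eq:push}, which also
appears in the proof of \cite[Corollary~4.8]{HP}, multiplies $c_I$ in
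the statement of that corollary, whereas it should divide it.

The simplest case confirms our value. Let $R=I=\FF_q[Y]$ and
$m=n=1$. For $i\geq1$, the primitive $1$-lattices of height $q^i$
correspond to the rational functions of degree $i$, and there are
$q^{2i-1}(q^2-1)$ of these. The measure $\mu$ has total mass
$(q-1)^{-2}$. So the only constant for which Theorem~\ref{theo:main}
can hold is
\[
\frac{q}{(q-1)^2(q^2-1)}=\frac{q^{-2}Z_K(2)}{q-1}=c'_R\;,
\]
while the printed formula gives $\frac1{q(q-1)}$.

\end{document}
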